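\documentclass{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{hyperref}

\let\geq=\geqslant
\let\leq=\leqslant
\let\ptl=\partial
\let\Sg=\Sigma

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\escpr}[1]{\left< #1\right>}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Embedded CMC tubes in nilpotent Lie groups]
{Embedded tubes with constant mean curvature \\ and closed geodesics in nilpotent Lie groups}
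\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Meeks, Mira, P\'erez and Ros have conjectured that every compact embedded
surface with constant mean curvature (CMC) in a homogeneous manifold
diffeomorphic to $\rr^3$ is a topological sphere. We show that the
corresponding statement in $\rr^n$ is false for every $n\geq 6$. Our
examples are simply connected nilpotent Lie groups with a left-invariant
metric. For every large enough $H$ they contain an embedded hypersurface with
constant mean curvature $H$ diffeomorphic to $\sph^1\times\sph^{n-2}$.

The hypersurfaces are invariant under a circle of rotations, and they
surround an orbit of locally least length. This orbit is a closed geodesic.
Hence a contractible homogeneous manifold can carry closed geodesics. Among
simply connected nilpotent groups, examples exist in every step $s\geq 3$ and
in no smaller step.
\end{abstract}

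\maketitle

\section{Introduction}
\label{sec:intro}

Much recent work on constant mean curvature (CMC) hypersurfaces asks which
theorems of Euclidean geometry survive in a homogeneous space with few
isometries. A basic test is the theorem of A.~D.~Alexandrov
\cite{alexandrov}, by which a compact, connected, embedded CMC hypersurface
of $\rr^n$ is a round sphere. His proof needs reflections, and most
homogeneous spaces have none.

In this paper we consider the topological part of the theorem. The
\emph{Alexandrov uniqueness conjecture} of W.~Meeks, P.~Mira, J.~P\'erez and
A.~Ros, see \cite[Conjecture 15.22]{mpt}, asserts that in a homogeneous
manifold diffeomorphic to $\rr^3$ the only compact, Alexandrov embedded CMC
surfaces are topological spheres. The conjecture is formulated in dimension
three, but the question makes sense in any dimension:

\smallskip\noindent
\emph{Let $X$ be a homogeneous Riemannian manifold diffeomorphic to $\rr^n$.
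Must a compact, connected, embedded CMC hypersurface of $X$ be a topological
sphere?}
\smallskip

\noindent
The answer is affirmative in Euclidean and hyperbolic spaces, in
$H^2\times\rr$ by a result of W.-T.~Hsiang and W.-Y.~Hsiang \cite{hh}, and in
$\mathrm{Sol}_3$ by an observation of H.~Rosenberg. We refer to the survey
\cite{fm} for these results. In the Riemannian Heisenberg group
$\mathrm{Nil}_3$ the answer is not known, although J.~M.~Espinar and P.~Mira
\cite{em} have recently proved that compact weakly stable CMC surfaces are
rotational spheres. We know of no earlier counterexample in any dimension.

The natural place to look for a counterexample is the class of rotationally
invariant hypersurfaces. In the Heisenberg groups they were classified by
P.~Tomter \cite{tomter} and by C.~Figueroa, F.~Mercuri and R.~Pedrosa
\cite{fmp} in the Riemannian setting, and by M.~Ritor\'e and C.~Rosales
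\cite{rr} in the sub-Riemannian one. In \cite{rr} the CMC equation is reduced
to the orbit space of the rotations, where it has a first integral. The
only candidates for an embedded torus are the nodoids, and they are ruled out
by showing that their period is strictly positive. The generating curve makes
loops, but it always drifts along the axis.

As in \cite{rr}, we pass to the quotient by a group of
rotations. A very small loop in the orbit space closes up only if it
is close to a critical point of the volume of the orbits. In the Heisenberg
group $\hh^1$ the squared length of an orbit is proportional to
$|z|^2+|z|^4$, which has no critical point away from the axis. The two terms
come from the two layers of the Lie algebra. In a group with more layers there
are more terms, and a metric for which the layers are not orthogonal makes
two of them cancel on a circle. In Section~\ref{sec:examples} we carry this
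out in an extension of $\hh^1$ of dimension six, and in a group of step three
and dimension seven.

Our main result (Theorem~\ref{th:main}) answers the question above in the
negative for every $n\geq 6$. We find a simply connected nilpotent Lie group
of dimension $n$, with a left-invariant metric, which contains for every large
$H$ an embedded hypersurface $\sph^1\times\sph^{n-2}$ of constant mean
curvature $H$. By taking products we obtain groups where as many topological
types as we wish occur with the same mean curvature.

The construction also decides whether a homogeneous manifold diffeomorphic to
$\rr^n$ can have a closed geodesic. We remember this question as being
attributed to C.~B\"ohm and R.~Lafuente, though we cannot give a precise
reference. The related results known to us are all nonexistence theorems,
such as those of A.~Bravo-Doddoli \cite{bd} for jet spaces and of E.~Le~Donne
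and N.~Paddeu \cite{lp} for Carnot groups with their Carnot-Carath\'eodory
metrics. We show in Corollary~\ref{cor:geodesics} that closed geodesics do
occur in simply connected nilpotent groups of every step $s\geq 3$, and that
this bound is optimal.

The analytic tools in Section~\ref{sec:invariant} are not new. The passage to
a weighted problem in the orbit space is due to W.-Y.~Hsiang and H.~B.~Lawson
\cite{hl}. The finite-dimensional reduction for small spheres follows R.~Ye
\cite{ye} and F.~Pacard and X.~Xu \cite{px}, and we include a proof of the
weighted version that we need. CMC tubes about nondegenerate closed geodesics
were constructed by R.~Mazzeo and F.~Pacard \cite{mp}. Their theorem does not
apply here, since Killing fields make our geodesics degenerate. The examples
closest to ours are the rotational CMC tori found by J.~Liu and X.~Ma
\cite{lm} in hemispheres of some Berger spheres, where the ambient space is
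compact, and the rotational tori of nonconstant prescribed mean curvature in
$\mathrm{Nil}_3$ obtained by A.~Bueno \cite{bueno}.

Finally, we stress that we do not decide the conjecture in dimension three.
Dimensions four and five are also left open.

\section{Preliminaries}
\label{sec:preliminaries}

By a \emph{metric Lie group} we mean a simply connected Lie group with a
left-invariant Riemannian metric. A nilpotent metric Lie group is a
homogeneous manifold diffeomorphic to a Euclidean space.

We shall describe our groups by their left-invariant forms, using the
following classical fact \cite[Chapter 3, \S 8]{sharpe}. Let
$\{\theta^1,\dots,\theta^n\}$ be a coframe on $\rr^n$ such that
\[
d\theta^k=-\sum_{i<j}c^k_{ij}\,\theta^i\wedge\theta^j,\qquad c^k_{ij}\in\rr.
\]
Suppose that every vector field on which all the $\theta^k$ are constant is
complete. Then $\rr^n$ has a Lie group structure for which the $\theta^k$ are
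left-invariant, and the $c^k_{ij}$ are the structure constants of its Lie
algebra. A positive definite quadratic form in the $\theta^k$ with constant
coefficients is then a left-invariant metric.

Let $\Sg$ be a hypersurface bounding a compact domain in an $n$-dimensional
Riemannian manifold, and let $\nu$ be its outer unit normal. The \emph{mean
curvature} $H$ of $\Sg$ is defined by $(n-1)H=\divv_\Sg\nu$. We write
$\tor^k=(\rr/2\pi\mathbb{Z})^k$, and $B^m$ for the closed unit ball of
$\rr^m$.

For a Killing field $K$ we have $D_KK=-\frac12\nabla|K|^2$, where $D$ is the
Levi-Civita connection. Hence the orbit of $K$ through a critical point of
$|K|^2$ with $K\neq 0$ is a geodesic.

The following well-known argument shows where such critical points cannot be
found.

\begin{lemma}
\label{lem:dilations}
Let $G$ be a nilpotent metric Lie group of step at most two. Then $G$ contains
no closed immersed minimal submanifold of positive dimension. In particular,
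it has no closed geodesics.
\end{lemma}

\begin{proof}
Let $\mathfrak{g}$ be the Lie algebra of $G$, and $\mathfrak{v}$ the
orthogonal complement of $[\mathfrak{g},\mathfrak{g}]$. For $\lambda>0$, the
linear map equal to $\lambda$ on $\mathfrak{v}$ and to $\lambda^2$ on
$[\mathfrak{g},\mathfrak{g}]$ is an automorphism of $\mathfrak{g}$. Call
$\delta_\lambda$ the induced automorphism of $G$. If $\lambda\geq 1$, its
differential multiplies the length of every tangent vector by at least
$\lambda$. Thus a closed $k$-dimensional submanifold $S$ satisfies
$\vol(\delta_\lambda(S))\geq\lambda^k\vol(S)$ for $\lambda\geq 1$. The first
variation of its volume at $\lambda=1$ is at least $k\vol(S)>0$.
\end{proof}

\begin{remark}
\label{re:orthogonal}
The same proof works in a Carnot group of any step, provided the layers of
the stratification are mutually orthogonal.
\end{remark}

\section{Invariant hypersurfaces with constant mean curvature}
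\label{sec:invariant}

In this section $M$ is an $n$-dimensional Riemannian manifold, not necessarily
complete, on which $\tor^k$ acts freely by isometries. We allow $k=0$, and we
assume that $m=n-k\geq 2$. We give $Q=M/\tor^k$ the metric for which the
projection $\pi:M\to Q$ is a Riemannian submersion. Let $V(q)$ be the
$k$-dimensional volume of the orbit $\pi^{-1}(q)$. This is a smooth positive
function on $Q$.

For a compact domain $E\subset Q$ with $C^2$ boundary and outer unit normal
$\nu$, the \emph{weighted mean curvature} of $\ptl E$ is
\[
H_V=\divv_{\ptl E}\nu+\escpr{\nabla\log V,\nu}.
\]
If $\{E_s\}$ is a variation of $E$ whose boundary moves with initial velocity
$Y$, then for any constant $h$ we have the first variation formula
\begin{equation}
\label{eq:first}
\frac{d}{ds}\bigg|_{s=0}\left(\int_{\ptl E_s}V-h\int_{E_s}V\right)
=\int_{\ptl E}(H_V-h)\escpr{Y,\nu}V.
\end{equation}

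\begin{lemma}
\label{lem:reduction}
The mean curvature $H$ of the boundary of $\pi^{-1}(E)$ satisfies
$(n-1)H=H_V\circ\pi$.
\end{lemma}

\begin{proof}
Let $Y$ be a vector field on $Q$ and $\widetilde{Y}$ its horizontal lift. For
any smooth function $\varphi$ with compact support in $Q$, the divergence
theorem and integration along the orbits give
\[
\int_M(\varphi\circ\pi)\,\divv\widetilde{Y}=-\int_Q Y(\varphi)\,V
=\int_Q\varphi\,\divv(VY).
\]
As $\divv\widetilde{Y}$ is constant on the orbits, it equals
$(\divv Y+Y(\log V))\circ\pi$. Now take for $Y$ an extension of $\nu$ which
has length one near $\ptl E$.
\end{proof}

So we must find closed hypersurfaces of $Q$ with constant $H_V$. In our
examples the critical points of $V$ are never isolated, because other
isometries commute with the rotations. The next definition takes this into
account.

Let $A$ be a group of isometries of $Q$ preserving $V$. A \emph{well} is a
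nonempty, open, $A$-invariant set $W\subset Q$ such that
$\overline{W}=A\cdot C$ for some compact set $C$, and
\begin{equation}
\label{eq:well}
\inf_W V<\inf_{\ptl W}V.
\end{equation}
The infimum over the empty set is $+\infty$.

Fix $\alpha\in(0,1)$ and let $S_q$ be the unit sphere of $T_qQ$. For small
$\rho>0$ and small $f\in C^{2,\alpha}(S_q)$ we consider the perturbed ball
\[
E(q,\rho,f)=\{\exp_q(\rho r\xi):\xi\in S_q,\ 0\leq r\leq 1+f(\xi)\}.
\]
We regard functions on its boundary as functions of $\xi\in S_q$.

\begin{lemma}
\label{lem:approximate}
Let $W$ be a well. There are $\rho_0>0$, an open $A$-invariant set
$Q_0\supset\overline{W}$, and, for $q\in Q_0$ and $0\leq\rho<\rho_0$, a
function $f_{q,\rho}\in C^{2,\alpha}(S_q)$ and a vector
$a_{q,\rho}\in T_qQ$ with the following properties:
\begin{itemize}
\item[(i)] They depend smoothly on $(q,\rho)$, and $f_{q,0}=0$.
\item[(ii)] For $\rho>0$, the boundary of $E_{q,\rho}=E(q,\rho,f_{q,\rho})$
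satisfies
\begin{equation}
\label{eq:almost}
\rho\,H_V(\xi)=m-1+\escpr{a_{q,\rho},\xi},\qquad\xi\in S_q.
\end{equation}
\item[(iii)] $\phi(E_{q,\rho})=E_{\phi(q),\rho}$ for every $\phi\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ vary in a relatively compact neighborhood $Q_1$ of $C$. On the ball of
radius $2$ in $T_qQ$ consider the map $e_{q,\rho}(x)=\exp_q(\rho x)$, the
metric $\rho^{-2}e_{q,\rho}^*g_Q$, and the weight $V\circ e_{q,\rho}$. The
metric and the weight depend smoothly on $(q,\rho)$ up to $\rho=0$. There they
become the Euclidean metric and the constant $V(q)$.

Let $\mathcal{M}(q,\rho,f)$ be the weighted mean curvature of the radial graph
of $1+f$ for these rescaled data, minus $m-1$. For $\rho>0$ it equals
$\rho H_V-(m-1)$ on $\ptl E(q,\rho,f)$. After identifying $S_q$ with
$\sph^{m-1}$ by a local orthonormal frame, $\mathcal{M}$ is a smooth map with
values in $C^{0,\alpha}(\sph^{m-1})$, and
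\[
\mathcal{M}(q,0,0)=0,\qquad D_f\mathcal{M}(q,0,0)=-(\Delta+m-1).
\]
The kernel of $\Delta+m-1$ is the space $\Lambda$ of restrictions of linear
functions. This operator is an isomorphism between the $L^2$-orthogonal
complements of $\Lambda$ in $C^{2,\alpha}$ and in $C^{0,\alpha}$. By the
implicit function theorem and the compactness of $\overline{Q}_1$, there are
$\rho_0,\varepsilon>0$ such that, for $q\in Q_1$ and $0\leq\rho<\rho_0$,
exactly one function $f_{q,\rho}$ orthogonal to $\Lambda$ and of norm less
than $\varepsilon$ satisfies $\mathcal{M}(q,\rho,f_{q,\rho})\in\Lambda$.
Moreover, it depends smoothly on $(q,\rho)$ and vanishes for $\rho=0$. This
gives (i) and (ii) on $Q_1$.

The conditions defining $f_{q,\rho}$ do not involve the frame, and they are
preserved by $A$. By uniqueness the construction extends to $Q_0=A\cdot Q_1$
and satisfies (iii).
\end{proof}

It remains to choose the center $q$ so that $a_{q,\rho}=0$.

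\begin{proposition}
\label{prop:tubes}
Suppose that $Q$ contains a well. Then there is $H_0>0$ such that, for every
$H\geq H_0$, the manifold $M$ contains a smooth, $\tor^k$-invariant, embedded
hypersurface of constant mean curvature $H$ which bounds a domain
diffeomorphic to $\tor^k\times B^m$.
\end{proposition}

\begin{proof}
For $0<\rho<\rho_0$ define a smooth $A$-invariant function on $Q_0$ by
\[
\Phi_\rho(q)=\rho^{1-m}\left(\int_{\ptl E_{q,\rho}}V
-\frac{m-1}{\rho}\int_{E_{q,\rho}}V\right).
\]
Let $\sigma$ be the area of $\sph^{m-1}$, so that $B^m$ has volume
$\sigma/m$. By Lemma~\ref{lem:approximate} (i),
\[
\lim_{\rho\to 0}\Phi_\rho=\Big(\sigma-(m-1)\,\frac{\sigma}{m}\Big)V
=\frac{\sigma}{m}\,V.
\]
The convergence is uniform on $C$, and so on $\overline{W}$. The function
$\Phi_\rho$ attains its minimum over $\overline{W}$ at some point $q\in C$. It
follows from \eqref{eq:well} that $q\in W$ when $\rho$ is small. Hence
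$d\Phi_\rho=0$ at $q$.

Take $v\in T_qQ$. Let $q(s)$ be the geodesic with initial velocity $v$, and
$P_s$ the parallel transport along it. The boundary of $E_{q(s),\rho}$ is
parameterized by
\[
\xi\longmapsto\exp_{q(s)}\big(\rho\,(1+f_{q(s),\rho}(P_s\xi))\,P_s\xi\big),
\qquad\xi\in S_q.
\]
This map is smooth in $(s,\rho)$, and for $\rho=0$ it reduces to $q(s)$. In
normal coordinates at $q$, its initial velocity is therefore
$Y=v+O(\rho)\,|v|$. The outer unit normal is $\nu=\xi+O(\rho)$, and the area
element is $\rho^{m-1}(1+O(\rho))\,d\xi$. All the errors are uniform for
$q\in C$. Write $a=a_{q,\rho}$. From \eqref{eq:first} with $h=(m-1)/\rho$, and
from \eqref{eq:almost}, we get
\begin{align*}
0=d\Phi_\rho(v)&=\rho^{-m}\int_{\ptl E_{q,\rho}}\escpr{a,\xi}\escpr{Y,\nu}V
\\
&=\frac{V(q)}{\rho}\left(\frac{\sigma}{m}\escpr{a,v}+O(\rho)\,|a|\,|v|\right).
\end{align*}
Choosing $v=a$ we conclude that $a=0$ for all small $\rho$.

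Thus $\ptl E_{q,\rho}$ has $H_V=(m-1)/\rho$, and it is smooth by elliptic
regularity. By Lemma~\ref{lem:reduction}, the boundary of
$\pi^{-1}(E_{q,\rho})$ has constant mean curvature
\[
H=\frac{m-1}{(n-1)\,\rho},
\]
which takes all sufficiently large values. Finally, $\pi^{-1}(E_{q,\rho})$ is
a principal $\tor^k$-bundle over a closed ball, and so it is diffeomorphic to
$\tor^k\times B^m$.
\end{proof}

\section{Computation of the length of the orbits and examples}
\label{sec:examples}

In this section we exhibit two nilpotent metric Lie groups with a circle of
rotations for which the length of the orbits has a well. For a complex
coordinate $z=x+iy$ we write $\beta=\im(\overline{z}\,dz)=x\,dy-y\,dx$. The
following identities are immediate:
\begin{equation}
\label{eq:beta}
d\beta=2\,dx\wedge dy,\qquad dz\wedge\beta=z\,dx\wedge dy,\qquad
d(|z|^2\beta)=4\,|z|^2\,dx\wedge dy.
\end{equation}

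\begin{example}[A group of dimension six]
\label{ex:six}
On $\rr^6=\cc\times\rr\times\cc\times\rr$, with coordinates $(z,t,u,w)$,
consider the forms
\begin{align*}
\theta&=dt+\beta,
\\
\eta&=du+z\,dt+\tfrac13\,z\,\beta,
\\
\omega&=dw+\re(\overline{z}\,\eta)-\tfrac12\,|z|^2\,\theta+\tfrac14\,|z|^2\,\beta.
\end{align*}
Here $\theta$ is the contact form of the Heisenberg group $\hh^1$, and $\eta$
is complex valued. By \eqref{eq:beta} and the equality
$\re(\overline{z}\,dz)=\frac12\,d|z|^2$, we obtain
\begin{equation}
\label{eq:structure}
d\theta=2\,dx\wedge dy,\qquad d\eta=dz\wedge\theta,\qquad
d\omega=\re(d\overline{z}\wedge\eta).
\end{equation}
The forms $dx,dy,\theta,\re\eta,\im\eta,\omega$ are a coframe. If they are
constant on a vector field, then its integral curves are found by integrating
successively $z,t,u,w$, and they are polynomial. So this coframe is
left-invariant for a Lie group structure on $\rr^6$. By \eqref{eq:structure}
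the group is a Carnot group of step four, with layers of dimensions
$2,1,2,1$. We call $N_6$ this group with the left-invariant metric
\begin{equation}
\label{eq:metric6}
g=|dz|^2+\theta^2+1600\,|\eta|^2+100\,(\theta+4\omega)^2.
\end{equation}
The second and fourth layers are not orthogonal, as required by
Remark~\ref{re:orthogonal}.

The rotations
\[
(z,t,u,w)\longmapsto(e^{i\varphi}z,t,e^{i\varphi}u,w)
\]
preserve $\theta$ and $\omega$, and they multiply $dz$ and $\eta$ by
$e^{i\varphi}$. Hence they are isometries. The translations in the variables
$t$ and $w$ preserve the coframe, and they form a group $A_6$ of isometries
commuting with the rotations.

Let $K$ be the Killing field generating the rotations, and put $s=|z|^2$. Then
\[
dz(K)=iz,\qquad\theta(K)=s,\qquad\eta(K)=iu+\tfrac13\,sz=:U,\qquad
\omega(K)=\re(\overline{z}\,U)-\tfrac14\,s^2.
\]
Therefore
\begin{equation}
\label{eq:length6}
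|K|^2=s+s^2+1600\,|U|^2+100\,\big(s-s^2+4\re(\overline{z}\,U)\big)^2.
\end{equation}
The contributions $s$ and $-s^2$ of the second and fourth layers cancel when
$|z|=1$.
\end{example}

\begin{example}[A group of step three]
\label{ex:seven}
On $\rr^7=\cc^2\times\cc\times\rr$, with coordinates $(z_1,z_2,u,w)$, write
$z_j=x_j+iy_j$ and $\beta_j=\im(\overline{z}_j\,dz_j)$. Define
\[
\eta=du+z_1\,d\overline{z}_2,\qquad
\omega=dw+\re(z_1\eta)-\tfrac12\re(z_1^2\,d\overline{z}_2)+\beta_1+\tfrac12\,\beta_2.
\]
These forms satisfy
\[
d\eta=dz_1\wedge d\overline{z}_2,\qquad
d\omega=\re(dz_1\wedge\eta)+2\,dx_1\wedge dy_1+dx_2\wedge dy_2.
\]
As in the previous example, $dz_1,dz_2,\eta,\omega$ give a left-invariant
coframe for a Lie group structure on $\rr^7$. This group is nilpotent of step
three. We call $N_7$ the group with the metric
\[
g=|dz_1|^2+|dz_2|^2+400\,(|\eta|^2+\omega^2).
\]
The rotations
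\[
(z_1,z_2,u,w)\longmapsto(e^{i\varphi}z_1,e^{2i\varphi}z_2,e^{-i\varphi}u,w)
\]
preserve $\omega$ and multiply $\eta$ by $e^{-i\varphi}$, so that they are
isometries. They commute with the group $A_7$ of translations in $w$. Their
generator $K$ satisfies
\[
\eta(K)=-iu-2i\,z_1\overline{z}_2=:U,\qquad\omega(K)=F+\re(z_1U),
\]
where $F=|z|^2-\im(z_1^2\,\overline{z}_2)$ and $|z|^2=|z_1|^2+|z_2|^2$. Hence
\begin{equation}
\label{eq:length7}
|K|^2=|z_1|^2+4\,|z_2|^2+400\,|U|^2+400\,\big(F+\re(z_1U)\big)^2.
\end{equation}
\end{example}

\begin{lemma}
\label{lem:wells}
Let $(N,A_N)$ be $(N_6,A_6)$ or $(N_7,A_7)$. There are a constant $c>0$ and a
nonempty open set $\Omega\subset N$, invariant under the rotations and under
$A_N$, such that
\begin{itemize}
\item[(i)] $|K|<c$ in $\Omega$, and $|K|=c$ on $\ptl\Omega$;
\item[(ii)] $\overline{\Omega}$ is the union of the $A_N$-translates of a
compact set;
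\item[(iii)] $\overline{\Omega}$ lies in an open invariant set $M_N$ on which
the rotations act freely.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the two groups separately.

\smallskip\noindent $\bullet$ $N=N_6$. Write $b=s-s^2+4\re(\overline{z}\,U)$.
Then $|s-s^2|\leq|b|+4\sqrt{s}\,|U|$, and the Cauchy-Schwarz inequality yields
\[
(s-s^2)^2\leq\frac{1+s}{100}\,\big(100\,b^2+1600\,|U|^2\big).
\]
By \eqref{eq:length6} we deduce
\[
|K|^2\geq s+s^2+\frac{100\,s^2(1-s)^2}{1+s}.
\]
So $|K|^2\geq\frac34+\frac{25}{6}>4$ wherever $s=\frac12$. On the other hand,
$|K|^2=2$ at the points with $s=1$ and $U=0$, for instance at
$(1,0,i/3,0)$. Thus
\[
\Omega=\{s>\tfrac12,\ |K|^2<3\}
\]
is not empty, and its closure lies in $\{s>\frac12\}$. This proves (i) with
$c=\sqrt3$, and (iii) with $M_N=\{z\neq 0\}$. By \eqref{eq:length6}, both $z$
and $U$ are bounded on $\overline{\Omega}$, and so is $u$. Hence
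$\overline{\Omega}\cap\{t=w=0\}$ is compact, which gives (ii).

\smallskip\noindent $\bullet$ $N=N_7$. The Cauchy-Schwarz inequality and
\eqref{eq:length7} now give
\[
|K|^2\geq\frac{400\,F^2}{1+|z_1|^2}.
\]
If $|z|=1$ then $|z_1|^2|z_2|\leq 2/(3\sqrt3)<\frac12$. In that case
$F>\frac12$ and $|K|^2>50$. If $z_1=0$ and $|z|\geq 1$, then $F\geq 1$ and
$|K|^2\geq 400$. At a point with $z_1=2$, $z_2=-2i$ and $U=0$ we have $F=0$
and $|K|^2=20$. It follows that
\[
\Omega=\{|z|>1,\ |K|^2<30\}
\]
is not empty, and its closure lies in $\{|z|>1,\ z_1\neq 0\}$. We obtain (i)
with $c=\sqrt{30}$, and (iii) with $M_N=\{z_1\neq 0\}$. As before, $z$ and $u$
are bounded on $\overline{\Omega}$, and (ii) follows.
\end{proof}

\section{Compact embedded CMC hypersurfaces in nilpotent groups}
\label{sec:main}

We can now combine the results of the two previous sections.

\begin{theorem}
\label{th:main}
Let $N$ be one of the groups $N_6$ and $N_7$, and let $G$ be a nilpotent
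metric Lie group, possibly trivial. For $j\geq 1$ consider the Riemannian
product $X=N^j\times G$, and call $n$ its dimension. Then
\begin{itemize}
\item[(i)] $X$ contains a closed geodesic;
\item[(ii)] there is $H_0>0$ such that, for every $H\geq H_0$ and every
$k\in\{0,\dots,j\}$, the group $X$ contains a smooth embedded hypersurface of
constant mean curvature $H$ diffeomorphic to $\tor^k\times\sph^{n-k-1}$. This
hypersurface bounds a domain diffeomorphic to $\tor^k\times B^{n-k}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega$, $c$ and $M_N$ be as in Lemma~\ref{lem:wells}. The function $|K|$
is invariant under $A_N$, so it attains its minimum $\mu$ over
$\overline{\Omega}$. We have $\mu>0$ because the action is free there, and
$\mu<c$ by Lemma~\ref{lem:wells} (i). Hence the minimum is attained at a point
of $\Omega$, which is a critical point of $|K|^2$. The orbit through this
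point is a closed geodesic of $N$. Each factor of a Riemannian product is
totally geodesic, and so (i) follows.

To prove (ii), fix $k$ and write $X=N^k\times G'$, where $G'=N^{j-k}\times G$.
The torus $\tor^k$ acts on the first $k$ factors by rotations. The action is
isometric, and it is free on the open set $M=M_N^k\times G'$. It commutes with
the group $A=A_N^k\times G'$, where $G'$ acts on itself by left translations.
Thus $A$ acts by isometries on $Q=M/\tor^k$. The orbit of $(p_1,\dots,p_k,p')$
is a Riemannian product of circles, and its volume is
\[
V=(2\pi)^k\,|K|(p_1)\cdots|K|(p_k).
\]

We claim that $W=\pi(\Omega^k\times G')$ is a well. It is open and
$A$-invariant. By Lemma~\ref{lem:wells} (ii) and (iii), its closure in $Q$ is
the union of the $A$-translates of a compact set. If $k=0$ then $W=Q$ has
empty boundary, and \eqref{eq:well} is trivial. If $k\geq 1$, then at a point
of $\ptl W$ all the $p_i$ lie in $\overline{\Omega}$, and at least one lies in
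$\ptl\Omega$. Consequently
\[
\inf_{\ptl W}V\geq(2\pi)^k\,c\,\mu^{k-1}>(2\pi)^k\mu^k=\inf_WV,
\]
which proves the claim. Since $n-k\geq 5$, we can apply
Proposition~\ref{prop:tubes}. We take for $H_0$ the largest of the constants
obtained for $k=0,\dots,j$.
\end{proof}

For $k\geq 1$ the hypersurfaces in Theorem~\ref{th:main} have fundamental
group $\mathbb{Z}^k$. With $X=N_6\times\rr^{n-6}$ and $k=1$ we get the answer
to the question in the introduction.

\begin{corollary}
\label{cor:alexandrov}
For every $n\geq 6$ there is a homogeneous Riemannian manifold diffeomorphic
to $\rr^n$ which contains, for every sufficiently large $H$, a compact,
connected, embedded hypersurface of constant mean curvature $H$ that is not
homeomorphic to a sphere. This manifold also contains a closed geodesic.
\end{corollary}

Next, take $X=N_7\times G$ with $G$ of step $s\geq 3$, so that $X$ has step
$s$. Together with Lemma~\ref{lem:dilations}, this shows

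\begin{corollary}
\label{cor:geodesics}
There is a nilpotent metric Lie group of step $s$ with a closed geodesic if
and only if $s\geq 3$.
\end{corollary}

\begin{remark}
The structure constants in \eqref{eq:structure} are rational. By Malcev's
criterion \cite[Theorem 2.12]{raghunathan}, the group $N_6$ has a cocompact
lattice. The quotient is a compact, aspherical, locally homogeneous Riemannian
manifold with a contractible closed geodesic.
\end{remark}

\begin{remark}
Our method needs a closed minimal orbit, and by Lemma~\ref{lem:dilations}
there is none in a Heisenberg group, whatever the left-invariant metric. So
Theorem~\ref{th:main} gives no evidence against the Alexandrov uniqueness
conjecture in $\mathrm{Nil}_3$. It does show that a proof cannot rely only on
the ambient space being a simply connected nilpotent Lie group with a
left-invariant metric. We do not know whether $6$ is the least dimension in
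Corollary~\ref{cor:alexandrov}.
\end{remark}

\end{document}
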